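\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
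\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\height}{ht}

\begin{document}
\title[Sharp Bertini theorems]{Sharp Bertini theorems for $F$-signature and Hilbert--Kunz multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that passing to a general hyperplane section neither lowers the minimum of the $F$-signature nor raises the maximum of the Hilbert--Kunz multiplicity. This was known for very general hyperplanes, and was expected to fail for general ones. Our proof works over every infinite field, gives a positive density of good hypersurfaces over finite fields, and for Hilbert--Kunz multiplicity applies to arbitrary quasi-projective schemes. On the other hand, the value of these invariants at every point is preserved by a general hyperplane section of a surface, but in each characteristic this fails for threefolds.
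\end{abstract}

\maketitle

\section{Introduction}

To use a numerical invariant of singularities in an induction on dimension, one needs to know that it does not get worse when $X\subseteq\bP^n_k$ is cut by a general hyperplane $H$. In characteristic $p>0$ there are two basic such invariants. The $F$-signature $s(\cO_{X,x},\Delta)\in[0,1]$ is small at bad singularities, and the Hilbert--Kunz multiplicity $\eHK(\cO_{X,x})\geq 1$ is large at them. Carvajal-Rojas, Schwede and Tucker proved the following.

\begin{theorem*}[{\cite[Theorems 5.4 and 5.5]{CRST}}]
Let $X\subseteq\bP^n_k$ be a normal quasi-projective variety over $k=\overline k$, and let $\Delta\geq0$ be a $\bQ$-divisor. If $s(\cO_{X,x},\Delta)>\lambda$ (resp.\ $\eHK(\cO_{X,x})<\lambda$) for all $x\in X$, then the same bound holds on $X\cap H$ for a general $H$. If $k$ is uncountable, then the bounds $s\geq\lambda$ and $\eHK\leq\lambda$ pass to $X\cap H$ for a \emph{very general} $H$.
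\end{theorem*}

\noindent
For Hilbert--Kunz multiplicity, Datta and Simpson \cite{DS} weakened normality to equidimensionality.

It is the non-strict bounds which say that $X\cap H$ is no worse than $X$, and over a countable field such as $\overline{\bF}_p$ the theorem gives no hyperplane for them. Both papers use the axioms of \cite{CGM}, which require that a property spread from the geometric generic fiber of a family to nearby fibers. By Monsky's computation for a pencil of quartics \cite{Monsky}, the property $\eHK\leq\lambda$ does not spread in this way. Citing that example, the final remark of \cite{CRST} predicts that ``very general'' cannot be improved to ``general''. We show that it can, and at the same time we remove the hypotheses on $k$ and, for $\eHK$, on $X$.

\begin{mainthm*}[Theorem \ref{thm.Bertini}]
Let $k$ be an infinite field of characteristic $p>0$, let $X\subseteq\bP^n_k$ be any quasi-projective scheme, and let $\lambda\in\bR$. For a general hyperplane $H$ and all $x\in X\cap H$,
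\[
\eHK(\cO_{X,x})\leq\lambda\quad\Longleftrightarrow\quad\eHK(\cO_{X\cap H,x})\leq\lambda .
\]
If $X$ is normal and $\Delta\geq 0$ is a $\bQ$-divisor, then also
\[
s(\cO_{X,x},\Delta)\geq\lambda\quad\Longrightarrow\quad s(\cO_{X\cap H,x},\Delta|_{X\cap H})\geq\lambda ,
\]
and the converse holds if $K_X+\Delta$ is $\bQ$-Cartier. The same statements hold with strict inequalities. If $k$ is finite, they all hold for a set of hypersurfaces $H$ of positive density.
\end{mainthm*}

\noindent
Over finite fields, a Bertini theorem for Hilbert--Samuel multiplicity was recently obtained by Ajit and Bertucci \cite{AB}.

The open set of hyperplanes in the Main Theorem depends on $\lambda$. The strongest possible Bertini theorem would remove this dependence, and assert that
\begin{equation}\label{eq.pointwise}
\eHK(\cO_{X\cap H,x})=\eHK(\cO_{X,x}),\qquad s(\cO_{X\cap H,x},\Delta|_{X\cap H})=s(\cO_{X,x},\Delta)
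\end{equation}
for all $x\in X\cap H$. We settle this question as well.

\begin{theorem*}[Corollary \ref{cor.pointwise}, Theorems \ref{thm.fourfold} and \ref{thm.threefold}]
Let $k=\overline k$ have characteristic $p>0$.
\begin{enumerate}
\item The equalities \eqref{eq.pointwise} hold for a general $H$ up to any prescribed error $\epsilon>0$. They hold exactly for a very general $H$ if $k$ is uncountable, and for a general $H$ if $\dim X\leq2$.
\item Each of them fails for some threefold $X$ (resp.\ threefold pair $(X,\Delta)$) and a Zariski dense set of hyperplanes. If $k=\overline{\bF}_p$, there is a strongly $F$-regular fourfold with $\Delta=0$ for which both fail on a dense open set of hyperplanes.
\end{enumerate}
\end{theorem*}

Our proof compares $X\cap H$ directly with $X$, and makes no use of the generic hyperplane. Let $Z\subseteq X$ be an integral closed subscheme with generic point $\eta$. We show that there is a constant $C$ such that, for all $x$ in a dense open subset of $Z$ and all divisors $Y$ transverse to $Z$ at $x$,
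\begin{equation}\label{eq.key}
0\leq \eHK(\cO_{Y,x})-\eHK(\cO_{X,x})\leq C\sqrt{\eHK(\cO_{X,x})-\eHK(\cO_{X,\eta})} .
\end{equation}
A similar bound holds for $F$-signature. So the invariant of $Y$ can jump only where that of $X$ already jumps, which is why Monsky's pencil is no obstruction. The local form of \eqref{eq.key} is proved in Section \ref{sec.local}. In Section \ref{sec.strat} we deduce that \emph{every} divisor transverse to a suitable finite stratification of $X$ satisfies the conclusion of the Main Theorem. The Bertini theorems follow in Section \ref{sec.Bertini}, and the counterexamples are in Section \ref{sec.examples}.

The closest precedents for \eqref{eq.key} concern the case where its right side vanishes. Smirnov \cite{SmirnovEqui} characterized this case by tight closure and showed that it specializes along suitable parameters. He deduced that $\eHK$ takes infinitely many values on the total space of Monsky's pencil. For strongly $F$-regular rings, Polstra and Smirnov \cite{PS} showed that if $\eHK$ or $s$ is unchanged by a localization, then so is every term of the sequence defining it. The first step in the proof of Proposition \ref{prop.key} is a quantitative form of that principle which needs no $F$-regularity. We also use the comparison of $R^{1/p^e}$ with free modules that underlies \cite{Tucker,PT}.

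\section{Preliminaries}

All rings and schemes are Noetherian of characteristic $p>0$. The letter $q$ denotes a power of $p$, with $q=p^e$ unless stated otherwise, and $\ell$ denotes length. By \cite{Kunz}, $F$-finite rings are excellent, and an $F$-finite local domain $(R,\m,\kappa)$ of dimension $d$ has $\rank R^{1/q}=[\kappa^{1/q}:\kappa]\,q^d$.

\subsection{Hilbert--Kunz multiplicity and $F$-signature}
For a local ring $(R,\m)$ of dimension $d$ one sets $\eHK(R)=\lim \ell(R/\m^{[q]})/q^d$. Suppose $R$ is an excellent normal domain and $D\geq0$ is a Weil divisor. Let $I_e(R,D)$ be the ideal of those $r\in R$ for which $R\to R(D)^{1/q}$, $1\mapsto r^{1/q}$, is not pure. For a $\bQ$-divisor $\Delta\geq0$,
\[
s(R,\Delta)=\lim_{e\to\infty}\ell\bigl(R/I_e(R,D_e)\bigr)/q^d ,
\]
where the $D_e\geq0$ are any Weil divisors such that $D_e-p^e\Delta$ is bounded; see \cite{BST} and \cite[Section 2.2]{CRST}. We use the following results.

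\begin{theorem}\label{thm.known}\leavevmode
\begin{enumerate}
\item \cite{SmirnovSemi,PT,DPY} On the spectrum of an $F$-finite domain, $\eHK$ is upper semi-continuous. If the domain is normal, $s(-,\Delta)$ is lower semi-continuous.
\item \cite{Kunz,Yao}, \cite[Section 3]{CRST} A flat local map with regular closed fiber preserves $\eHK$. If both rings are excellent and normal, it preserves $s(-,\Delta)$, where $\Delta$ is pulled back.
\end{enumerate}
\end{theorem}

Taking Frobenius powers of a composition series gives the following standard fact.

\begin{lemma}\label{lem.filter}
If $\fa\subseteq\fb$ are ideals of $(R,\m)$ with $\ell(\fb/\fa)=\mu$, then $\fb^{[q]}/\fa^{[q]}$ has a filtration with $\mu$ factors, each a quotient of $R/\m^{[q]}$.
\end{lemma}

The next lemma is needed only for fields that are not $F$-finite. It is well known when $\Delta=0$; see \cite{Kunz,Yao}.

\begin{lemma}\label{lem.flat}
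Let $(R,\m)\to(R',\m')$ be a flat local map with $\mu=\ell(R'/\m R')<\infty$. Then $\eHK(R)\leq\eHK(R')$. If both rings are excellent and normal and $\Delta'$ is the pullback of $\Delta$, then $s(R,\Delta)\geq s(R',\Delta')$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.filter}, $\mu\,\ell(R/\m^{[q]})=\ell(R'/\m^{[q]}R')\leq\mu\,\ell(R'/\m'^{[q]})$, which gives the first claim.

Let $D\geq0$ be a Weil divisor with pullback $D'$. Let $u$ generate the socle of the injective hull $E$ of $R/\m$, and put $N=E\otimes_RR'$. Choose a composition series $0=N_0\subseteq\dots\subseteq N_\mu=R'u$. Let $L_i$ be the $R'^{1/q}$-submodule of $N\otimes_{R'}R'(D')^{1/q}$ generated by $N_i\otimes1$. The annihilator of $u\otimes 1\in E\otimes_RR(D)^{1/q}$ is $I_e(R,D)^{1/q}$, so by flatness $L_\mu$ has length $\mu\,\ell(R/I_e(R,D))$ over $R'^{1/q}$. If $v$ generates $N_i/N_{i-1}$, then $L_i/L_{i-1}$ maps onto the submodule generated by $v\otimes1$ in $(N/N_{i-1})\otimes_{R'}R'(D')^{1/q}$. By the definition of purity, the annihilator of $v\otimes1$ lies in $I_e(R',D')^{1/q}$. Summing over $i$ gives $\ell(R/I_e(R,D))\geq\ell(R'/I_e(R',D'))$.
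\end{proof}

\subsection{Divisors}\label{subsec.divisors}
Let $(R,\m)$ be an $F$-finite normal local domain. Then $r\in I_e(R,D)$ if and only if $\phi(r^{1/q})\in\m$ for all $\phi\in\Hom_R(R(D)^{1/q},R)$.

Let $0\neq f\in\m$ be such that $Y=\Spec R/f$ is normal. Then $R$ is regular at the points of codimension at most one in $Y$, so any divisor not having $Y$ as a component can be restricted to $Y$. For such a Weil divisor $D\geq0$, the map $R(D)/fR(D)\to(R/f)(D|_Y)$ is an isomorphism in codimension one on $Y$. Hence the $q$-th roots of these two modules have the same dual over $R/f$. It follows that the preimage $\overline I_e(D)\subseteq R$ of $I_e(R/f,D|_Y)$ is
\begin{equation}\label{eq.Ibar}
\bigl\{r \bigm| \psi(r^{1/q})\in\m/f\text{ for all $R$-linear }\psi\colon R(D)^{1/q}\to R/f\text{ killing }(fR(D))^{1/q}\bigr\}.
\end{equation}
For $\phi\in\Hom_R(R(D)^{1/q},R)$, the reduction of $\phi(f^{(q-1)/q}\cdot-)$ modulo $f$ is such a map $\psi$. Therefore
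\begin{equation}\label{eq.adjunction}
\overline I_e(D)\subseteq\bigl(I_e(R,D):f^{q-1}\bigr).
\end{equation}
For the converse in the Main Theorem we use the following result of Taylor. Here the different of $\Delta$ on $Y$ is just $\Delta|_Y$.

\begin{theorem}[{\cite[Corollary 1.2]{Taylor}}]\label{thm.Taylor}
With $R$ and $Y$ as above, suppose $Y$ is not a component of $\Delta\geq0$ and $K_R+\Delta$ is $\bQ$-Cartier. Then $s(R/f,\Delta|_Y)\leq s(R,\Delta)$.
\end{theorem}

\subsection{Comparison elements}

\begin{definition}
Let $A$ be an $F$-finite domain. We call $0\neq c\in A$ a \emph{comparison element} if for every $j\geq1$ there is a free $A$-module $G_j$ with $cA^{1/p^j}\subseteq G_j\subseteq A^{1/p^j}$.
\end{definition}

This property passes to localizations. Comparison elements exist by the following familiar argument from tight closure theory.

\begin{lemma}\label{lem.comparison}
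If $c_0\neq0$ and $c_0A^{1/p}\subseteq G\subseteq A^{1/p}$ with $G$ free, then $c_0^2$ is a comparison element.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n$ be a basis of $G$, and let $G_j$ be the $A$-span of the products $g_{i_1}g_{i_2}^{1/p}\cdots g_{i_j}^{1/p^{j-1}}$. By induction $c_0^{1+1/p+\dots+1/p^{j-1}}A^{1/p^j}\subseteq G_j$, so $c_0^2A^{1/p^j}\subseteq G_j$. Thus $G_j$ has rank $n^j$. Since it has $n^j$ generators, it is free.
\end{proof}

To treat an arbitrary field $k$ we use the $\Gamma$-construction of Hochster and Huneke. Fix a $p$-basis of $k$. For a cofinite subset $\Gamma$ of it, put $k^\Gamma=k(\Gamma^{1/p^\infty})$, and for $A$ essentially of finite type over $k$ put $A^\Gamma=A\otimes_kk^\Gamma$. Then $A^\Gamma$ is $F$-finite and $\Spec A^\Gamma\to\Spec A$ is a flat homeomorphism. For all sufficiently small $\Gamma$, a given prime of $A$ extends to a prime of $A^\Gamma$, and $A^\Gamma$ is normal if $A$ is. See \cite[Section 6]{HH} and \cite[Section 3]{Murayama}.

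\begin{lemma}\label{lem.Gamma}
Let $A$ be a domain of finite type over $k$. There is an element of $A$ that is a comparison element of $A^\Gamma$ for all sufficiently small $\Gamma$.
\end{lemma}

\begin{proof}
Fix $\Gamma_0$ such that $A^{\Gamma_0}$ is a domain, and for $\Gamma\subseteq\Gamma_0$ put $A_\Gamma=A\otimes_kk(\Gamma^{1/p})$. The domain $A_{\Gamma_0}$ embeds in $A^{1/p}$, which is finite over it. So there are a free $A_{\Gamma_0}$-module $G$ and $0\neq c_0\in A_{\Gamma_0}$ with $c_0A^{1/p}\subseteq G\subseteq A^{1/p}$. Replacing $c_0$ by $c_0^p$, we may assume $c_0\in A$.

The module $G$ is also free over $A_\Gamma$. Since $\Gamma^{1/p}$ is $p$-independent in $k^{1/p}$, we have $(k^\Gamma)^{1/p}=k^{1/p}\otimes_{k(\Gamma^{1/p})}k^\Gamma$, and so $(A^\Gamma)^{1/p}=A^{1/p}\otimes_{A_\Gamma}A^\Gamma$. Now apply Lemma \ref{lem.comparison} to the free submodule $G\otimes_{A_\Gamma}A^\Gamma$.
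\end{proof}

\section{$F$-signature and Hilbert--Kunz multiplicity of transverse divisors}\label{sec.local}

In this section we prove the local form of \eqref{eq.key}, with an explicit constant.

\begin{setting}\label{set.local}
Let $(R,\m,\kappa)$ be an $F$-finite local domain of dimension $d$. Let $P$ be a prime such that $R/P$ is regular, and let $f\in\m\setminus(\m^2+P)$. Let $c=c_1c_2\neq0$, where $c_1$ is a comparison element with free modules $G_j$. Let $B$ be a real number such that for all $q$,
\begin{equation}\label{eq.B}
\ell\bigl(R/(f,\m^{[q]})\bigr)\leq Bq^{d-1},\qquad \ell\bigl(R/(f,c,\m^{[q]})\bigr)\leq Bq^{d-2}.
\end{equation}
In statements about $F$-signature we assume in addition that $R$ and $Y=\Spec R/f$ are normal, that $\Delta\geq0$ is a $\bQ$-divisor not having $Y$ as a component, and that $c_2$ vanishes on $\Supp\Delta$. We then put $D_e=\lfloor p^e\Delta\rfloor$ and, as in \cite{PS} for $\Delta=0$,
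\[
I_e(\fa)=\bigl\{r\in R\bigm|\phi(r^{1/q})\in\fa\text{ for all }\phi\in\Hom_R(R(D_e)^{1/q},R)\bigr\}.
\]
\end{setting}

We treat both invariants at once by means of the following notion.

\begin{definition}
A sequence of ideals $(\fa_e)_{e\geq0}$ of $R$ is \emph{compatible} if for all $e\geq0$ and $j\geq1$,
\[
\fa_e^{[p^j]}\subseteq\fa_{e+j}\qquad\text{and}\qquad c\,\fa_{e+j}^{1/p^j}\subseteq\fa_eG_j .
\]
\end{definition}

\begin{lemma}\label{lem.compatible}
Sums of compatible sequences are compatible. For every ideal $\fa$, the sequences $\fa^{[p^e]}$, $\fa^{[p^e]}R_P\cap R$ and $I_e(\fa)$ are compatible. Moreover,
\begin{equation}\label{eq.sandwich}
c\,R(D_{e+j})^{1/p^j}\subseteq R(D_e)G_j\subseteq R(D_{e+j})^{1/p^j}.
\end{equation}
\end{lemma}

\begin{proof}
The claims about sums and about $\fa^{[p^e]}$ are immediate. For $\fa_e=\fa^{[p^e]}R_P\cap R$ the first condition is clear. Also $c\,\fa_{e+j}^{1/p^j}\subseteq G_j\cap\fa^{[p^e]}(G_j)_P$, and this intersection is $\fa_eG_j$ because $G_j$ is free.

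We have $p^jD_e\leq D_{e+j}\leq p^j(D_e+\Div c_2)$. This gives the second inclusion in \eqref{eq.sandwich}, as well as $c_2R(D_{e+j})^{1/p^j}\subseteq R(p^jD_e)^{1/p^j}$. It remains to see that $c_1R(p^jD_e)^{1/p^j}\subseteq R(D_e)G_j$. As the right side is reflexive, we may check this at height one primes, where $D_e$ is principal and the claim is clear.

Let $r\in I_e(\fa)$. Every map $R(D_{e+j})^{1/p^{e+j}}\to R$ restricts to $R(D_e)^{1/p^e}$, so $r^{p^j}\in I_{e+j}(\fa)$. Now let $r\in I_{e+j}(\fa)$. By \eqref{eq.sandwich}, each coordinate of $cr^{1/p^j}\in G_j$ has the form $\gamma(r^{1/p^j})$ for an $R$-linear map $\gamma\colon R(D_{e+j})^{1/p^j}\to R(D_e)$. For any $\phi\colon R(D_e)^{1/p^e}\to R$, the composite $\phi\circ\gamma^{1/p^e}$ sends $r^{1/p^{e+j}}$ into $\fa$. Thus $\gamma(r^{1/p^j})\in I_e(\fa)$.
\end{proof}

The next proposition is the main step. It says that if two compatible sequences are close, then they remain close modulo $f$, even though lengths are then measured on the finer scale $q^{d-1}$.

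\begin{proposition}\label{prop.key}
Let $\fa_e\subseteq\fb_e$ be compatible sequences with $\m^{[q]}\subseteq\fa_e$. Put $W_e=\fb_e/\fa_e$, and suppose that $\ell(W_e)/q^d\to\theta$. For each $e$ let $U_e$ be a module that is isomorphic both to a subquotient of $W_e$ and to a subquotient of $R/(f,\m^{[q]})$. Then
\[
\limsup_{e\to\infty}\ \ell(U_e)/q^{d-1}\leq(2p+1)B\sqrt\theta .
\]
\end{proposition}

\begin{proof}
Fix $e\geq0$. We first show that
\begin{equation}\label{eq.rigid}
\ell(cW_e)\leq\theta p^{ed}.
\end{equation}
By compatibility, inclusion and multiplication by $c$ induce maps
\[
\fb_eG_j/\fa_eG_j\longrightarrow\fb_{e+j}^{1/p^j}/\fa_{e+j}^{1/p^j}\longrightarrow\fb_eG_j/\fa_eG_j .
\]
The composite is multiplication by $c$ on a direct sum of $[\kappa^{1/p^j}:\kappa]\,p^{jd}$ copies of $W_e$. The middle term has length $[\kappa^{1/p^j}:\kappa]\,\ell(W_{e+j})$ over $R$. Hence $\ell(cW_e)\leq\ell(W_{e+j})/p^{jd}$, and letting $j\to\infty$ gives \eqref{eq.rigid}.

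For $a\in R$ and a module $V$ of finite length, put $\mu_a(V)=\ell(V/aV)=\ell(0:_Va)$. The two descriptions show that $\mu_a$ does not increase on passing to a subquotient. It is also subadditive in short exact sequences, and $\mu_{a^N}\leq N\mu_a$.

Let $N=2p^j$ and $\fc=c\,\fb_e+\fa_e$. Compatibility gives $c^{p^j}\fb_{e+j}\subseteq\fb_e^{[p^j]}$, so $c^N\fb_{e+j}\subseteq\fc^{[p^j]}$. As $\fa_e^{[p^j]}\subseteq\fa_{e+j}$, the module $c^NW_{e+j}$ is a subquotient of $\fc^{[p^j]}/\fa_e^{[p^j]}$, and hence so is $c^NU_{e+j}$. Now $f$ kills $U_{e+j}$, and $\fc/\fa_e=cW_e$. Lemma \ref{lem.filter}, \eqref{eq.rigid} and \eqref{eq.B} therefore give
\[
\ell(c^NU_{e+j})=\mu_f(c^NU_{e+j})\leq\mu_f\bigl(\fc^{[p^j]}/\fa_e^{[p^j]}\bigr)\leq\ell(cW_e)\,\mu_f\bigl(R/\m^{[p^j]}\bigr)\leq\theta p^{ed}Bp^{j(d-1)} .
\]
On the other hand,
\[
\ell(U_{e+j}/c^NU_{e+j})\leq N\mu_c\bigl(R/(f,\m^{[p^{e+j}]})\bigr)\leq2p^jBp^{(e+j)(d-2)} .
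\]
Adding these estimates, we find for all $j\geq1$ that
\[
\ell(U_{e+j})/p^{(e+j)(d-1)}\leq B\theta p^e+2Bp^{-e}.
\]
If $\theta=0$, let $e\to\infty$. If $0<\theta\leq1$, choose $e$ with $p^e\leq\theta^{-1/2}<p^{e+1}$. If $\theta>1$, use the bound $\ell(U_e)\leq Bq^{d-1}$ from \eqref{eq.B}.
\end{proof}

\begin{theorem}\label{thm.local}
In Setting \ref{set.local}, put $C=(2p+1)B$. Then
\begin{gather*}
0\leq\eHK(R/f)-\eHK(R)\leq C\sqrt{\eHK(R)-\eHK(R_P)},\\
s(R,\Delta)-s(R/f,\Delta|_Y)\leq C\sqrt{s(R_P,\Delta)-s(R,\Delta)} .
\end{gather*}
\end{theorem}

\begin{proof}
Extend $f$ to a regular system of parameters $f,t_2,\dots,t_r$ of $R/P$. By Theorem \ref{thm.known}(a), the quantities under the square roots are non-negative, and they do not increase if we replace $P$ by $(P,t_2,\dots,t_r)$. So we may assume that $R/P$ is a discrete valuation ring with uniformizer $f$. Then $\m=(P,f)$ and $\dim R_P=d-1$. If $J\supseteq P^{[q]}$ is contracted from $R_P$, then $f$ is a nonzerodivisor on $R/J$, and so
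\begin{equation}\label{eq.CM}
\ell\bigl(R/(J,f^i)\bigr)=i\,\ell(R_P/JR_P)\quad\text{for all }i\geq1 .
\end{equation}

\emph{Hilbert--Kunz multiplicity.} Filtering by powers of $f$ gives $\ell(R/\m^{[q]})\leq q\,\ell(R/(f,\m^{[q]}))$, which is the lower bound. For the upper bound put
\[
J_e=P^{[q]}R_P\cap R,\qquad\fa_e=\m^{[q]},\qquad\fb_e=(J_e,f^q),\qquad U_e=(J_e,f)/(P^{[q]},f).
\]
Then $U_e$ is a quotient of $\fb_e/\fa_e$ and a submodule of $R/(f,\m^{[q]})$. By \eqref{eq.CM} we have $\theta=\eHK(R)-\eHK(R_P)$, and $\ell(U_e)/q^{d-1}$ tends to $\eHK(R/f)-\eHK(R_P)$. This limit is at least $\eHK(R/f)-\eHK(R)$, so Lemma \ref{lem.compatible} and Proposition \ref{prop.key} give the claim.

\emph{$F$-signature.} The ideal $J_e=I_e(P)$ is the contraction of $I_e(R_P,D_e)$. Put
\[
\fa_e=(J_e,f^q),\qquad\fb_e=I_e(\m),\qquad U_e=(\fb_e:f^{q-1})/(J_e,f).
\]
Then $U_e$ is a subquotient of $R/(f,\m^{[q]})$. Since $f$ is a nonzerodivisor on $R/J_e$, multiplication by $f^{q-1}$ embeds $U_e$ in $\fb_e/\fa_e$. By \eqref{eq.CM} we have $\theta=s(R_P,\Delta)-s(R,\Delta)$. By \eqref{eq.adjunction} and \eqref{eq.CM},
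\[
\ell\bigl(R/\overline I_e(D_e)\bigr)\geq\ell\bigl(R/(\fb_e:f^{q-1})\bigr)=\ell(R_P/J_eR_P)-\ell(U_e).
\]
The divisors $D_e|_Y-p^e\Delta|_Y$ are bounded. Dividing by $q^{d-1}$ and applying Proposition \ref{prop.key} thus gives
\[
s(R/f,\Delta|_Y)\geq s(R_P,\Delta)-C\sqrt\theta\geq s(R,\Delta)-C\sqrt\theta.\qedhere
\]
\end{proof}

When $K_R+\Delta$ is not $\bQ$-Cartier, we have the following substitute for Theorem \ref{thm.Taylor}.

\begin{proposition}\label{prop.upper}
In Setting \ref{set.local}, suppose that for some $e$ the element $f$ acts injectively on $\Ext^1_R(R(D_e)^{1/p^e},R)$. Then $s(R/f,\Delta|_Y)\leq s(R,\Delta)+B/p^e$.
\end{proposition}

\begin{proof}
Let $q=p^{e+j}$, and write $M=R(D_{e+j})^{1/q}$, $I=I_{e+j}(\m)$ and $\overline I=\overline I_{e+j}(D_{e+j})$. By \eqref{eq.sandwich} we have $c^{1/p^e}M\subseteq M'\subseteq M$, where $M'$ is a direct sum of copies of $R(D_e)^{1/p^e}$.

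Let $\psi\colon M\to R/f$ be a map killing $f^{1/q}M$. By the hypothesis on $\Ext^1$, the restriction $\psi|_{M'}$ lifts to a map $M'\to R$. So $\psi(c^{1/p^e}\cdot-)$ lifts to a map $\phi'\colon M\to R$. Since $\phi'(f^{1/q}M)\subseteq fR$, the map $\phi=f^{-1}\phi'(f^{1/q}\cdot-)$ takes values in $R$, and $\phi'=\phi(f^{(q-1)/q}\cdot-)$. By \eqref{eq.Ibar}, this shows that $c^{p^j}(I:f^{q-1})\subseteq\overline I$. Hence
\[
\ell(R/\overline I)\leq\ell\bigl(R/(I:f^{q-1})\bigr)+\ell\bigl(R/(\overline I,c^{p^j})\bigr)\leq\ell\bigl(R/(I:f^{q-1})\bigr)+p^jBq^{d-2}.
\]
The $q$ factors in the filtration of $R/I$ by powers of $f$ have non-increasing lengths, and the last one is isomorphic to $R/(I:f^{q-1})$. So $\ell(R/(I:f^{q-1}))\leq\ell(R/I)/q$. Divide by $q^{d-1}$ and let $j\to\infty$.
\end{proof}

\section{Stratifications}\label{sec.strat}

We now make the constant in Theorem \ref{thm.local} uniform along a subscheme.

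\begin{setting}\label{set.global}
Let $X$ be a scheme that is either $F$-finite or of finite type over a field. In statements about $F$-signature, $X$ is normal and $\Delta\geq0$ is a $\bQ$-divisor.

If $Z\subseteq X$ is a regular locally closed subscheme and $x\in Z$, we say that $f\in\m_{X,x}$ is \emph{transverse to $Z$} if its image does not lie in $\m_{Z,x}^2$. A \emph{stratification} of $X$ is a finite partition into regular integral locally closed subschemes. A locally principal closed subscheme $Y\subseteq X$ is \emph{transverse} to a stratification if, at each $x\in Y$, its equation is transverse to the stratum containing $x$.
\end{setting}

The following lemma is an application of Hironaka's normal flatness.

\begin{lemma}\label{lem.normalflat}
Let $P$ be a prime of a ring $A$ such that $A/P$ is regular, and let $M$ be a finite $A$-module. Let $h$ be an integer with $\dim M_P\leq h$ (any integer if $M_P=0$). After inverting an element of $A\setminus P$, there is a constant $B$ with the following property. If $x\in V(P)$ and $f\in\m_x$ is transverse to $V(P)$, then $f$ acts injectively on $M_x$, and for all $q$,
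\[
\ell\bigl(M_x/(f,\m_x^{[q]})M_x\bigr)\leq Bq^{h+r-1},\qquad\text{where }r=\dim(A/P)_x .
\]
\end{lemma}

\begin{proof}
By generic freeness we may assume that $\bigoplus_iP^iM/P^{i+1}M$ is free over $A/P$. Then $f$ acts injectively on each $P^iM_x/P^{i+1}M_x$, and hence on $M_x$ by Krull's intersection theorem. Choose $\nu\geq 1$ such that $P$ has $\nu$ generators, so that $P^{\nu q}\subseteq\m_x^{[q]}$. The module $M_x/P^{\nu q}M_x$ has a filtration by $\ell(M_P/P^{\nu q}M_P)$ copies of $(A/P)_x$, and this number is at most $Bq^h$ for a suitable $B$. Modulo $(f,\m_x^{[q]})$ each copy has length $q^{r-1}$.
\end{proof}

\begin{proposition}\label{prop.generic}
In Setting \ref{set.global}, let $Z\subseteq X$ be an integral closed subscheme with generic point $\eta$, and let $\epsilon>0$. Put
\[
\theta(x)=\eHK(\cO_{X,x})-\eHK(\cO_{X,\eta}),\qquad\sigma(x)=s(\cO_{X,\eta},\Delta)-s(\cO_{X,x},\Delta).
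\]
There are a dense regular open subset $Z^\circ\subseteq Z$ and a constant $C$ such that the following hold whenever $x\in Z^\circ$, $R=\cO_{X,x}$, $f\in\m_x$ is transverse to $Z^\circ$, and $Y=\Spec R/f$.
\begin{enumerate}
\item The element $f$ is a nonzerodivisor, and $0\leq\eHK(R/f)-\eHK(R)\leq C\sqrt{\theta(x)}$.
\item Suppose $X$ is normal. Then $R/f$ is regular or has depth at least $2$, and $Y$ has no component in common with $\Delta$. If $Y$ is normal, then
\[
s(R/f,\Delta|_Y)\geq s(R,\Delta)-C\sqrt{\sigma(x)} .
\]
In that case, we also have $s(R/f,\Delta|_Y)\leq s(R,\Delta)$ if $K_X+\Delta$ is $\bQ$-Cartier, and $s(R/f,\Delta|_Y)<s(R,\Delta)+\epsilon$ if $X$ is $F$-finite.
\end{enumerate}
Moreover, $\theta$ and $\sigma$ are non-negative on $Z^\circ$, and for each $\delta>0$ they are less than $\delta$ on a dense open subset of $Z^\circ$.
\end{proposition}

\begin{proof}
We may shrink $X$ around $\eta$, so assume that $X=\Spec A$ and that $Z=V(P)$ is regular. If $X$ is $F$-finite, we read $A^\Gamma$ as $A$ below.

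\emph{Step 1: $A$ is a domain.} Choose $c_1\in A$ by Lemma \ref{lem.comparison} or \ref{lem.Gamma}. Choose $c_2\neq0$ vanishing on $\Supp\Delta$, or $c_2=1$ if no divisor is given, and put $c=c_1c_2$. Apply Lemma \ref{lem.normalflat} to $A$ with $h=\height P$ and to $A/c$ with $h=\height P-1$. Since $\dim R=\height P+\dim R/PR$, we obtain one constant $B$ for which \eqref{eq.B} holds for all $x$ and $f$. As $f$ acts injectively on $R/c$, the divisors $Y$ and $\Delta$ have no common component.

Suppose $A$ is normal. If $A_P$ is regular, shrink so that $A$ is regular; then $R/f$ is regular. Otherwise $P$ contains a regular sequence $a,b$. Applying Lemma \ref{lem.normalflat} to $A/(a,b)$, we may assume that $a,b,f$ is a regular sequence in $R$, so $R/f$ has depth at least $2$. If $A$ is $F$-finite, we also fix $e$ with $B/p^e<\epsilon$ and apply Lemma \ref{lem.normalflat} to $\Ext^1_A(A(\lfloor p^e\Delta\rfloor)^{1/p^e},A)$. Proposition \ref{prop.upper} then gives the last claim of (b).

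Given $x$ and $f$, take $\Gamma$ so small that $0$, $P$ and $\m_x$ extend to primes and $c_1$ is a comparison element. If $R$ or $R/f$ is normal, we require that it stay normal as well. Then $R^\Gamma$ satisfies Setting \ref{set.local} with the same $B$. By Theorem \ref{thm.known}(b), passing to $R^\Gamma$ does not change the invariants of $R$, $R_P$ or $R/f$. So Theorems \ref{thm.local} and \ref{thm.Taylor} give the remaining inequalities in (a) and (b), with $C=(2p+1)B$. The same reduction and Theorem \ref{thm.known}(a) show that $\theta,\sigma\geq0$.

For the last assertion, fix a single $\Gamma$ such that $0$ and $P$ extend to primes, and such that $A^\Gamma$ is normal if $A$ is. By Lemma \ref{lem.flat} and Theorem \ref{thm.known}, for all $x$ in a neighborhood of $\eta$,
\[
\eHK(A_x)\leq\eHK(A^\Gamma_x)<\eHK(A^\Gamma_P)+\delta=\eHK(A_P)+\delta .
\]
The argument for $\sigma$ is the same.

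\emph{Step 2: the general case.} Only $\eHK$ is at issue here. We may assume that all minimal primes of $A$ lie in $P$, and by Lemma \ref{lem.normalflat} that $f$ is a nonzerodivisor. Let $\fp_i$ run over the minimal primes with $\dim(A/\fp_i)_P=\dim A_P$. As $A$ is catenary, these are also the minimal primes with $\dim R/\fp_iR=\dim R$. Put $m_i=\ell(A_{\fp_i})$ and $R_i=R/\fp_iR$. The associativity formula gives
\begin{gather*}
\eHK(R)=\sum m_i\,\eHK(R_i),\qquad\eHK(A_P)=\sum m_i\,\eHK\bigl((A/\fp_i)_P\bigr),\\
\eHK(R/f)=\sum m_i\,\eHK(R_i/f).
\end{gather*}
For the last formula, let $\fq\ni f$ be a prime with $\dim R/\fq=\dim R-1$. Then $R_\fq$ has dimension one and its minimal primes are among the $\fp_i$. Since $f$ is a nonzerodivisor, $\ell(R_\fq/f)=\sum m_i\,\ell((R_i)_\fq/f)$, as required. Now apply Step 1 to each $A/\fp_i$, with constants $C_i$ and functions $\theta_i\geq0$. As $\theta=\sum m_i\theta_i$, we may take $C=\sum m_iC_i$.
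\end{proof}

We can now prove the main result of this section. It allows infinitely many thresholds at once, subject to a chain condition. We write $\sgn$ for the sign, with values in $\{-1,0,1\}$.

\begin{theorem}\label{thm.strat}
In Setting \ref{set.global}, let $\Lambda\subseteq\bR$ and $\epsilon>0$.
\begin{enumerate}
\item Suppose $\Lambda$ satisfies the descending chain condition. There is a stratification of $X$ such that every transverse $Y$ is a Cartier divisor, and for all $x\in Y$ and $\lambda\in\Lambda$,
\begin{gather*}
\sgn\bigl(\eHK(\cO_{Y,x})-\lambda\bigr)=\sgn\bigl(\eHK(\cO_{X,x})-\lambda\bigr),\\
0\leq\eHK(\cO_{Y,x})-\eHK(\cO_{X,x})<\epsilon .
\end{gather*}
\item Suppose $X$ is normal and $\Lambda$ satisfies the ascending chain condition. There is a stratification of $X$ such that every transverse $Y$ is a normal Cartier divisor having no component in common with $\Delta$, and for all $x\in Y$ and $\lambda\in\Lambda$,
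\[
\sgn\bigl(s(\cO_{Y,x},\Delta|_Y)-\lambda\bigr)\geq\sgn\bigl(s(\cO_{X,x},\Delta)-\lambda\bigr).
\]
The signs are equal if $K_X+\Delta$ is $\bQ$-Cartier. If $X$ is $F$-finite, then moreover $|s(\cO_{Y,x},\Delta|_Y)-s(\cO_{X,x},\Delta)|<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Noetherian induction, we may choose each stratum to be a sufficiently small dense open subset $Z^\circ$ of an integral closed subscheme $Z$. We use the notation of Proposition \ref{prop.generic}.

(a) Put $v=\eHK(\cO_{X,\eta})$. By the chain condition there is $0<\epsilon'\leq\epsilon$ such that the open interval $(v,v+\epsilon')$ is disjoint from $\Lambda$. Shrink $Z^\circ$ so that $\theta+C\sqrt\theta<\epsilon'$ on it, and let $x\in Y\cap Z^\circ$. If $\theta(x)=0$, then $\eHK(\cO_{Y,x})=\eHK(\cO_{X,x})$. Otherwise
\[
v<\eHK(\cO_{X,x})\leq\eHK(\cO_{Y,x})<v+\epsilon' .
\]
In both cases the claims follow.

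(b) Every local ring of a transverse $Y$ is regular or has depth at least $2$, so $Y$ is normal by Serre's criterion. Put $v=s(\cO_{X,\eta},\Delta)$, and choose $0<\epsilon'\leq\epsilon$ such that $(v-\epsilon',v)$ is disjoint from $\Lambda$. Shrink $Z^\circ$ so that $\sigma+C\sqrt\sigma<\epsilon'$ on it, and let $x\in Y\cap Z^\circ$. If $\sigma(x)=0$, then $s(\cO_{Y,x},\Delta|_Y)\geq s(\cO_{X,x},\Delta)$. Otherwise, every $\lambda\in\Lambda$ with $\lambda\leq s(\cO_{X,x},\Delta)$ satisfies
\[
\lambda\leq v-\epsilon'<s(\cO_{Y,x},\Delta|_Y).
\]
This proves the inequality of signs. The remaining claims follow from Proposition \ref{prop.generic}(b).
\end{proof}

\section{Bertini theorems for $F$-signature and Hilbert--Kunz multiplicity}\label{sec.Bertini}

It remains to find transverse divisors. Over an infinite field this is the classical dimension count, which we recall because the strata need not be smooth over $k$. Over a finite field we use the following case of Poonen's theorem. The density of a set of homogeneous forms is the limit, as the degree grows, of the proportion of forms of that degree lying in the set.

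\begin{theorem}[{\cite[Theorem 1.3]{Poonen}}]\label{thm.Poonen}
Let $Z_1,\dots,Z_r\subseteq\bP^n_k$ be disjoint smooth integral locally closed subschemes over a finite field. The hypersurfaces $H$ such that each $H\cap Z_i$ is empty or smooth of dimension $\dim Z_i-1$ have density $\prod_i\zeta_{Z_i}(\dim Z_i+1)^{-1}>0$.
\end{theorem}

\begin{theorem}\label{thm.Bertini}
Let $X$ be a scheme of finite type over a field $k$, let $\psi\colon X\to\bP^n_k$ be a $k$-morphism, and fix data as in Theorem \ref{thm.strat}\textup{(a)} or \textup{(b)}. The conclusion of that statement holds for $Y=\psi^{-1}(H)$ in each of the following cases.
\begin{enumerate}
\item The field $k$ is infinite, all residue field extensions of $\psi$ are separable, and $H$ is a general hyperplane.
\item The field $k$ is finite, $\psi$ is an immersion, and $H$ lies in a suitable set of hypersurfaces of positive density.
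\end{enumerate}
In particular, taking $\Lambda=\{\lambda\}$ gives the Main Theorem.
\end{theorem}

\begin{proof}
Take the stratification from Theorem \ref{thm.strat}. In case (b) its strata are smooth, and Theorem \ref{thm.Poonen} applies.

In case (a), note that transversality to a refinement implies transversality to the original stratification. By generic smoothness and Noetherian induction, we may thus assume that each stratum $Z$ maps smoothly to an integral locally closed subscheme $W\subseteq\bP^n_k$ on which $\Omega_{W/k}$ is locally free. The bundle of first order principal parts of $\cO_W(1)$ has rank greater than $\dim W$, and it is generated by the linear forms. Hence the section given by a general linear form vanishes nowhere. In particular, at each $w\in W\cap H$ the equation of $H$ does not lie in $\m_{W,w}^2$. If $x\in Z$ maps to $w$, then $(\m_{W,w}/\m_{W,w}^2)\otimes k(x)\to\m_{Z,x}/\m_{Z,x}^2$ is injective by smoothness. So $\psi^{-1}(H)$ is transverse to the stratification.
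\end{proof}

\begin{corollary}\label{cor.pointwise}
Let $X\subseteq\bP^n_k$ be quasi-projective over $k=\overline k$, and normal in the case of $F$-signature. For each $\epsilon>0$ and a general $H$, the two sides of each equality in \eqref{eq.pointwise} differ by less than $\epsilon$ at all $x\in X\cap H$. They are equal at all such $x$ if $k$ is uncountable and $H$ is very general, or if $\dim X\leq2$ and $H$ is general.
\end{corollary}

\begin{proof}
The first claim is part of Theorem \ref{thm.Bertini}. Applying it with $\epsilon=1/i$ for all $i$ gives the second.

Suppose $\dim X\leq2$, and let $Z\subseteq X$ be integral of positive dimension with generic point $\eta$. As $\dim\cO_{X,\eta}\leq1$, the number $\eHK(\cO_{X,\eta})$ equals the Hilbert--Samuel multiplicity $e(\cO_{X,\eta})$. On a dense open subset of $Z$ we have $\eHK(\cO_{X,\eta})\leq\eHK(\cO_{X,x})\leq e(\cO_{X,x})=e(\cO_{X,\eta})$, the last equality by normal flatness. So $\eHK$ takes finitely many values on $X$, and we let $\Lambda$ be the set of these values. For $F$-signature, a general $H$ avoids the finitely many singular points of $X$ and of $\Supp\Delta$. Away from them $K_X+\Delta$ is $\bQ$-Cartier, and the $F$-signature is $1$ or $\max\{0,1-a\}$ for a coefficient $a$ of $\Delta$. Again we let $\Lambda$ be the finite set of values.
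\end{proof}

\begin{remark}
We do not know whether the converse implication for $F$-signature in the Main Theorem holds when $K_X+\Delta$ is not $\bQ$-Cartier. By Corollary \ref{cor.pointwise}, it does hold for very general $H$ over an uncountable algebraically closed field.
\end{remark}

\section{Failure of pointwise equality for general hyperplanes}\label{sec.examples}

Throughout this section $k=\overline k$. For $\alpha\in k\setminus\{0,1\}$ we put $\pi=t-\alpha$, $V=k[t]_{(\pi)}$ and $S=V[x,y]$, graded by degree in $x,y$. In each affine space below, $o_\alpha$ is the point on the $t$-axis with $t=\alpha$. Call a hyperplane \emph{$\alpha$-special} if it passes through $o_\alpha$ and does not contain the $t$-axis. As $\alpha$ runs over any infinite set, these hyperplanes form a Zariski dense set. The examples therefore also show that the chain conditions on $\Lambda$ in Theorem \ref{thm.Bertini} cannot be dropped.

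\subsection{A strongly $F$-regular fourfold}
Let $(T,\n)$ be the local ring of $\bA^d_k$ at a closed point, and let $0\neq g\in\n^2$. Put $\varphi_g(a/q)=q^{-d}\ell(T/(\n^{[q]},g^a))$. This is well defined by flatness of Frobenius. Since $0\leq\varphi_g((a+1)/q)-\varphi_g(a/q)\leq\varphi_g(1/q)=O(1/q)$, it extends to a continuous function on $[0,1]$.

Let $R_g$ be the localization of $T[u,v]/(uv-g)$ at $\m=(\n,u,v)$. Grade by $\deg u=1$ and $\deg v=-1$. The piece of $R_g/\m^{[q]}$ of degree $i$ is $T/(\n^{[q]},g^{q-|i|})$ for $|i|<q$, and is zero otherwise. This gives the first of the formulas
\begin{equation}\label{eq.suspension}
\eHK(R_g)=2\int_0^1\varphi_g,\qquad s(R_g)=2-\eHK(R_g).
\end{equation}
The second holds for any such hypersurface of multiplicity two \cite[proof of Theorem 11]{HL}. Both appear in \cite[Proposition 2.1]{TY}, where Truong and Yen use binary forms $g$ to construct increasing sequences of $F$-signatures. Here we need to compare the total space of such a family with its hyperplane sections. Note that $s(R_g)>0$, because $\varphi_g\leq1$ and $\varphi_g(0)=0$.

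\begin{theorem}\label{thm.fourfold}
Let $X\subseteq\bA^5_k$ be the strongly $F$-regular hypersurface
\[
uv=xy(x-y)(x-ty).
\]
If $\alpha\in\overline{\bF}_p\setminus\{0,1\}$ and $H$ is $\alpha$-special, then
\[
\eHK(\cO_{X\cap H,o_\alpha})>\eHK(\cO_{X,o_\alpha})\qquad\text{and}\qquad s(\cO_{X\cap H,o_\alpha})<s(\cO_{X,o_\alpha}).
\]
If $k=\overline{\bF}_p$, this applies to a dense open set of hyperplanes.
\end{theorem}

\begin{proof}
Write $g=xy(x-y)(x-ty)=h_0-th$ with $h_0,h\in k[x,y]$. The hyperplane $H$ is given by $t=\alpha+a_1x+a_2y+b_1u+b_2v$, and on it
\[
uv-g=(u+b_2h)(v+b_1h)-(h_0-\beta h),\qquad\beta=\alpha+a_1x+a_2y-b_1b_2h .
\]
So $\cO_{X\cap H,o_\alpha}\cong R_{\bar g}$, where $\bar g$ is the reduction of $g$ modulo $f=t-\beta$. Filtering by powers of $f$ shows that $\varphi_g\leq\varphi_{\bar g}$. By \eqref{eq.suspension} and continuity, it suffices to find one point where this inequality is strict.

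Choose $q$ with $\alpha\in\bF_q$, so that $q\geq3$, and let $M=S/(x^q,y^q,g)$. The piece $M_j$ is free over $V$ for $j<q$. For $j\geq3$, evaluation at $(1,0)$, $(0,1)$, $(1,1)$, $(t,1)$ identifies $(S/g)_j$ with $V^4$. It follows that $M_j\cong V^2/E_j$ for $j\geq q$, where $E_j$ is spanned by the vectors $(1,t^i)$ such that $0<i<j$ and $x^iy^{j-i}\in(x^q,y^q)$. Thus $M_q\cong V^2$ and $M_{q+1}\cong V/(t^q-t)=k$. For $j\geq q+2$ we have $(1,t),(1,t^2)\in E_j$, so $M_j=0$.

Hence $M_{q+1}$ is a submodule of length one, and $M/M_{q+1}$ is free over $V$, say of rank $r$. So $\ell(M/f^iM)=ir+1$ for all $i\geq1$. We conclude that
\[
\varphi_g(1/q)=\frac{qr+1}{q^3}<\frac{r+1}{q^2}=\varphi_{\bar g}(1/q).\qedhere
\]
\end{proof}

\subsection{Threefolds}
In the last example the exponent $1/q$ depends on $\alpha$. To lower the dimension we need a single exponent that works for infinitely many $\alpha$. Fix a power $Q\geq3$ of $p$, and put
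\[
N=Q^2-1,\qquad g=(xy)^Q(x-y)(x-ty).
\]
Define $m_0=1$ and $m_{i+1}=Qm_i-1$. These integers are prime to $p$ and tend to infinity, so infinitely many $\alpha\neq1$ satisfy $\alpha^{m_n}=1$ for some $n$.

\begin{theorem}\label{thm.threefold}
Let $\alpha\neq1$ satisfy $\alpha^{m_n}=1$ for some $n$, and let $H$ be $\alpha$-special.
\begin{enumerate}
\item If $X=\bA^3_k$ and $\Delta=\frac1N\Div g$, then $s(\cO_{H,o_\alpha},\Delta|_H)<s(\cO_{X,o_\alpha},\Delta)$.
\item If $X\subseteq\bA^4_k$ is the variety $z^N=g$, then $\eHK(\cO_{X\cap H,o_\alpha})>\eHK(\cO_{X,o_\alpha})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n$ minimal, so that $n\geq1$. Put $g_i=xy$ for $i$ even and $g_i=(x-y)(x-ty)$ for $i$ odd. Define $h_0=1$ and $h_{i+1}=h_i^Qg_i$, so that $h_{2j}=g^{(Q^{2j}-1)/N}$. Let $K_i=(x^{Q^i},y^{Q^i}):_Sh_i$. Flatness of Frobenius gives $K_{i+1}=K_i^{[Q]}:g_i$.

\emph{Step 1: the ideal $K_n$.} Write $g_i=\xi_i\xi_i'$, with the linear factors in the order displayed. Let $\rho_i,\rho_i'\in V^2$ be primitive zeros of $\xi_i,\xi_i'$. For forms $\Phi,\Psi$ of the same degree whose values at $\rho_{i+1}$ and $\rho_{i+1}'$ are units, put
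\[
\chi_i(\Phi,\Psi)=\frac{\Phi(\rho_{i+1}')\,\Psi(\rho_{i+1})}{\Psi(\rho_{i+1}')\,\Phi(\rho_{i+1})}.
\]
Direct evaluation gives $\chi_i(\xi_i,\xi_i')=t$ for both parities of $i$. We claim that for $i<n$ the ideal $K_i$ is generated by forms $\Phi,\Psi$ of degree $m_i$ which are coprime modulo $\pi$ and satisfy $\xi_i\mid\Phi$, $\xi_i'\mid\Psi$ and $\chi_i(\Phi,\Psi)=t^{m_i}$. For $i=0$ take $x,y$.

Given the claim for $i$, the ideal $K_{i+1}$ is generated by $\Phi_1=\Phi^Q/\xi_i$ and $\Psi_1=\Psi^Q/\xi_i'$, and $\chi_i(\Phi_1,\Psi_1)=t^{m_{i+1}}$. Put
\[
\Phi_2=\Psi_1(\rho_{i+1})\Phi_1-\Phi_1(\rho_{i+1})\Psi_1,\qquad\Psi_2=\Psi_1(\rho_{i+1}')\Phi_1-\Phi_1(\rho_{i+1}')\Psi_1 .
\]
Then $\xi_{i+1}\mid\Phi_2$ and $\xi_{i+1}'\mid\Psi_2$. Both $\Phi_2(\rho_{i+1}')$ and the determinant of this substitution are unit multiples of $t^{m_{i+1}}-1$. Since $\Phi_1(\rho_i)=\Psi_1(\rho_i')=0$, we get $\chi_{i+1}(\Phi_2,\Psi_2)=\chi_i(\Phi_1,\Psi_1)$. If $i+1<n$, the determinant is a unit, and this proves the claim for $i+1$.

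If $i+1=n$, then $t^{m_n}-1$ is a unit multiple of $\pi$, and we use the generators $\Phi_2,\Psi_1$ instead. Write $m=m_n$, $\xi=\xi_n$ and $\xi'=\xi_n'$. After rescaling, we have shown that
\begin{equation}\label{eq.Kn}
K_n=(\Phi,\Psi),\qquad\Phi\equiv\pi\xi^m\pmod{g_n},
\end{equation}
where $\Phi,\Psi$ have degree $m$ and $\Psi$ is coprime to $g_n$ modulo $\pi$. The computation of the colon ideals is equally valid modulo $\pi$. So the map $h_n\colon S/K_n\to S/(x^{Q^n},y^{Q^n})$ stays injective modulo $\pi$, and its cokernel is free over $V$.

\emph{Step 2: reduction to Jordan blocks.} Let $R=S$ in case (a). In case (b) let $R=S[z]/(z^N-g)$, graded by $\deg z=(2Q+2)/N$. In both cases $R$ is free over $S$, and $H$ has an equation $f\in\pi+R_+$. Let $q=Q^{2j}$ be large, and put
\[
M=R/(x^q,y^q,g^{(q-1)/N}),\qquad\delta_q=q\,\ell(M/fM)-\ell(M/f^qM).
\]
In case (a), the $F$-signatures of the two pairs are the limits of $1-\ell(M/f^qM)/q^3$ and $1-\ell(M/fM)/q^2$. In case (b) we have $g^{(q-1)/N}=z^{q-1}$. Replacing this by $z^q$ changes $\ell(M/f^qM)$ by $O(q^2)$ and $\ell(M/fM)$ by $O(q)$. So the two Hilbert--Kunz multiplicities are the limits of $\ell(M/f^qM)/q^3$ and $\ell(M/fM)/q^2$. In both cases it suffices to show that $\liminf\delta_q/q^3>0$.

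Let $T\subseteq M$ be the $\pi$-torsion submodule. Since $f$ acts injectively on $M/T$, we have $\delta_q=q\,\ell(T/fT)-\ell(T/f^qT)$. Put $q'=q/Q^n$, and let $b$ be the number of Jordan blocks of $f$ on $T$ of size at most $q'$. Then $\delta_q\geq(q-q')b\geq qb/2$. So we need $\liminf b/q^2>0$.

Write $g^{(q-1)/N}=h_{2j}=h_n^{q'}g_n^wg_{n+1}^{w'}$. As $q\to\infty$ we have $w/q'\to Q/N$ and $w'/q'\to1/N$. Multiplication by $h_n^{q'}$ embeds
\[
M'=R/(\Phi^{q'},\Psi^{q'},g_n^wg_{n+1}^{w'})
\]
in $M$. The cokernel has no $\pi$-torsion, by Step 1 and the flatness of Frobenius on $S$ and of $S\to R$. So $T$ is also the $\pi$-torsion of $M'$. Now $b$ is the dimension of the image of $(0:_Tf^{q'})$ in $T/fT$. It is therefore at least the dimension of the image of $(0:_{M'}f^{q'})$ in $M'/fM'$.

\emph{Step 3: counting the blocks.} Let $L=S/(\Psi^{q'},g_n^w)$ and $L_R=L\otimes_SR$. These are free over $V$. Since $2w<q'$, the piece $L_{mq'+i}$ has rank $\max\{0,2w-1-i\}$ for $i\geq0$. For large $q$ we have $R_+^{[q']}\subseteq(x,y)^{2w}R$; in case (b) this uses $z^{q'}\in g^{\lfloor q'/N\rfloor}R$. Hence
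\begin{equation}\label{eq.same}
f^{q'}\text{ and }\pi^{q'}\text{ act in the same way on }(x,y)^{mq'}L_R .
\end{equation}
By \eqref{eq.Kn} and \eqref{eq.same}, we have $\Phi^{q'}=\pi^{q'}\xi^{mq'}=f^{q'}\xi^{mq'}$ in $L_R$. In particular, $M'/fM'$ maps onto $L_R/fL_R$.

Let $E=(x,y)^{mq'+w}\subseteq S$. The ring $S/(\Psi^{q'},\xi^w)$ vanishes in degree $mq'+w$, and $(x,y)^{mq'}\subseteq(\xi^{mq'-w},\xi'^{\,w})$. So $E\subseteq(\Psi^{q'},\xi^{mq'},g_n^w)$, and thus $f^{q'}E\subseteq(\Phi^{q'},\Psi^{q'},g_n^w)R$. This shows that $f^{q'}$ kills the image of $g_{n+1}^{w'}E$ in $M'$.

As $g_n$ and $g_{n+1}$ are coprime modulo $\pi$, multiplication by $g_{n+1}$ is bijective between the graded pieces of $S/g_n^w$ of degree at least $2w-1$. The image of $g_{n+1}^{w'}E$ in $L$ is therefore $L_{\geq mq'+w+2w'}$, which has rank $\binom{w-2w'}{2}$. Finally, $f$ acts as $\pi$ on each factor of the degree filtration of $L_R$. So any homogeneous $V$-basis of $L_R$ maps to a $k$-basis of $L_R/fL_R$. We conclude that $b\geq\binom{w-2w'}{2}$, and so
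\[
\liminf_{q\to\infty}\frac b{q^2}\geq\frac12\Bigl(\frac{Q-2}{NQ^n}\Bigr)^2>0.\qedhere
\]
\end{proof}

\end{document}
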